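\documentclass[aps,10pt,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\app}{\mathrm{app}}

\begin{document}

\title{Harmonic cascade and saturation of many-body parametric resonances in the driven sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the non-linear stage of the parametric resonance in the quantum sine-Gordon model with a tunnel coupling modulated around zero, in the limit of large Luttinger parameter $K$ and weak drive. The linear phonon dispersion makes infinitely many harmonics resonant at once. We show that their coupled dynamics reduces to a single Painlev\'e III transcendent. We prove that the quantum state converges to an ensemble of these profiles, with an amplitude and a position set by vacuum fluctuations, and that the Truncated Wigner Approximation has the same limit through the saturation of the resonance. The solution determines the mode-resolved energies and all equal-time correlators. The $n$th odd harmonic grows at $n$ times the rate of the main resonance, with an explicit prefactor, and all odd harmonics saturate at the same energy. Even harmonics acquire no energy of order $K$. Saturation of the individual modes does not stop the heating: the energy flows into sharpening $\pi$-kinks, at a rate that becomes independent of $K$ and of the sound velocity. The accompanying triangular oscillation of the interference contrast could be looked for in coupled quasi-condensates.
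\end{abstract}

\maketitle

\section{Introduction}

Tunnel-coupled one-dimensional Bose gases give experimental access to an interacting quantum field theory. Their relative phase follows the sine-Gordon model~\cite{Gritsev}, its correlations can be measured to high order~\cite{Schweigler}, and the junction can be driven periodically~\cite{Ji}. These systems are therefore well suited for asking where the energy supplied by a drive ends up.

For fast modulations, the driven sine-Gordon model has been treated by high-frequency expansions and Hamiltonian truncation~\cite{Citro,Bajnok}. A slow modulation instead creates pairs of phonons resonantly. The linear stage of such an instability is well understood~\cite{Bukov}. Its saturation has been studied in the large-$N$ limit of the $O(N)$ model~\cite{Chandran,Weidinger} and in simulations of modulated Bose gases~\cite{Robertson}.

The work closest to ours is that of Lovas \emph{et al.}~\cite{Lovas}, who simulated the resonantly driven sine-Gordon chain with the Truncated Wigner Approximation (TWA)~\cite{Polkovnikov}. They observed exponential heating of the resonant mode, a delayed growth of its harmonics, saturation, and peaks in fourth-order correlators. They interpreted these findings with a few-mode model. As they point out, that model does not establish exponential growth of the harmonics, and TWA is uncontrolled at the relevant times. We are not aware of an analytical solution for the growth rates, the saturation energies or the correlators.

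In this work, we obtain such a solution for weak interactions and weak drive. We keep the full cosine potential and all harmonics, and find that the resonant dynamics maps onto the \emph{undriven} sine-Gordon equation in auxiliary light-cone coordinates. The instability selects a self-similar solution of this equation. We then prove that this solution describes the quantum chain at times of order $\ln K$, when the resonance saturates. The limit $K\to\infty$ is taken first, on a finite ring with an initially phase-locked zero mode.

Several tools are taken from earlier work. Averaging along characteristics is a standard method for weakly non-linear waves~\cite{Keller,Chikwendu}. The self-similar sine-Gordon solution is known from coherent pulse propagation~\cite{Burnham,Lamb} and from Painlev\'e theory~\cite{Its}. Vacuum seeding of a classical instability is familiar from superfluorescence~\cite{Polder}. The spreading of wave packets along unstable manifolds was analyzed in Refs.~\cite{DeBievre,Schubert,Taboada}; we give a direct proof suited to our time-periodic problem. The new results are the reduction of the parametric resonance to this solution, its error bound, and the resulting heating laws.

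The model and its linear instability are introduced in Sec.~\ref{sec:model}. In Sec.~\ref{sec:solution} we construct the non-linear solution and state our main result. Energies and correlations are evaluated in Sec.~\ref{sec:energy}, and Sec.~\ref{sec:outlook} discusses experimental signatures and limitations. The proofs are given in the appendices.

\section{Driven sine-Gordon model}\label{sec:model}

\subsection{Lattice Hamiltonian and semi-classical limit}

We use the lattice Hamiltonian of Ref.~\cite{Lovas},
\begin{align}
H&=H_0-2J_1\sin(\gamma t)\,\rho_0a\sum_{j=1}^{N_s}\cos\varphi_j,\nonumber\\
H_0&=\frac c2\sum_{j=1}^{N_s}\Big[\frac{\pi}{Ka}n_j^2+\frac{K}{\pi a}(\varphi_j-\varphi_{j-1})^2\Big],
\label{eq:H}
\end{align}
on a ring of length $L=N_sa$. Here $c$ is the sound velocity, $\rho_0$ is the density, $\hbar=1$, and the real variables obey $[\varphi_j,n_l]=i\delta_{jl}$. The phonon energies are $\varepsilon_k=(2c/a)|\sin(ka/2)|$.

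The drive is resonant with a mode $k_\res$, so that $\gamma=2\varepsilon_\res$. We take a ring of $p$ resonant wavelengths with $2M$ sites each, $M\ge4$. Thus $N_s=2Mp$ and $b\equiv k_\res a=\pi/M$. The simulations of the harmonics in Ref.~\cite{Lovas} correspond to $p=4$ and $M=25$.

We introduce $\tau=\gamma t/2$, $x_j=jb$, $\beta=2\sin(b/2)$, and
\begin{equation}
g=\frac{4\pi J_1\rho_0c}{\gamma^2K},\qquad h=\frac{\pi}{K\beta},\qquad \Pi_j=h\,n_j .
\end{equation}
Then $[\varphi_j,\Pi_l]=ih\,\delta_{jl}$, and the state obeys $ih\,\partial_\tau\psi=\mathcal H\psi$ with
\begin{equation}
\mathcal H=\sum_j\Big[\frac{\Pi_j^2-\varphi_j\Delta\varphi_j}{2}-2g\sin2\tau\cos\varphi_j\Big],
\end{equation}
where $\Delta\varphi_j=(\varphi_{j+1}+\varphi_{j-1}-2\varphi_j)/\beta^2$. The limit $K\to\infty$ at fixed $g$ is therefore semi-classical. The classical equation of motion is
\begin{equation}
\ddot\varphi-\Delta\varphi+2g\sin2\tau\,\sin\varphi=0 .
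\label{eq:eom}
\end{equation}

We write $z=(\varphi,\Pi)$ and denote the average over sites by $\langle\cdot\rangle_x$. The energy norm and the natural energy scale are
\begin{equation}
\|z\|^2=\langle\Pi^2-\varphi\Delta\varphi\rangle_x,\qquad
E_*=\frac\beta b\,Kp\,\varepsilon_\res .
\end{equation}
With these definitions $H_0=E_*\|z\|^2$ and $gE_*=J_1\rho_0L/2$.

\subsection{Parametric drive and initial state}\label{subsec:linear}

From now on we measure wave numbers in units of $k_\res$. After linearizing Eq.~\eqref{eq:eom}, mode $k$ obeys the Mathieu equation
\begin{equation}
\ddot y+(\omega_k^2+2g\sin2\tau)\,y=0,\qquad \omega_k=\varepsilon_k/\varepsilon_\res .
\end{equation}
We recall its behavior at small $g$~\cite{McLachlan}. The zero mode is stable for $0<g<0.9$. For the other modes we write $y+\dot y/(i\omega)=\alpha e^{i\omega\tau}$, which gives
\begin{equation*}
\dot\alpha=\frac{ig}{\omega}\sin2\tau\,\big(\alpha+\bar\alpha\,e^{-2i\omega\tau}\big).
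\end{equation*}
For $k=\pm1$ the averaged equation is $\dot\alpha=g\bar\alpha/2$. The Floquet solutions are $e^{\pm\mu\tau}y_\pm(\tau)$, with $2\pi$-periodic $y_\pm$ and
\begin{gather}
\mu=g/2+O(g^2),\nonumber\\
y_+=\cos\tau+O(g),\qquad y_-=\sin\tau+O(g).
\label{eq:floquet}
\end{gather}
The same estimates hold for $\dot y_\pm$.

All remaining frequencies stay away from $0$ and $1$ by a margin that depends only on $p$. Their first-order terms are oscillatory and are removed by a near-identity transformation, so their growth exponents are $O(g^2)$. Hence there is a $g_0>0$, depending only on $p$, such that for $0<g<g_0$ all other exponents are below $\mu/2$ and $3\mu-g\ge g/4$. We assume this throughout.

Initially, all modes $k\neq0$ are in the ground state of $H_0$. An expansion around $\varphi=0$ also requires the global phase to be locked. We therefore prepare the zero mode in a centered Gaussian wave packet, of arbitrary fixed shape in the variables $z/\sqrt h$.

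The growing part of a linear solution is
\begin{align}
\varphi^{L}&=2e^{\mu\tau}y_+(\tau)\,(\xi_1\sin x+\xi_2\cos x)\nonumber\\
&=2r\,y_+(\tau)\sin(x-x_0),\qquad r=|\xi|e^{\mu\tau}.
\label{eq:lin}
\end{align}
In the ground state, the coefficients of $\sin x$ and $\cos x$ in $\varphi$ and $\Pi$ each have variance $h/N_s$. By Eq.~\eqref{eq:floquet}, $\xi_1$ and $\xi_2$ are independent Gaussians of variance $\kappa h/(4N_s)$, with $\kappa=1+O(g)$. Thus $x_0$ is uniformly distributed, and $r^2$ is exponentially distributed with mean
\begin{equation}
\lambda(\tau)=\kappa\,\frac{\varepsilon_\res}{4E_*}\,e^{2\mu\tau}\simeq\frac{e^{2\mu\tau}}{4Kp}.
\label{eq:lambda}
\end{equation}
We denote the average over $r$ and $x_0$ by $\EE$, so that $\EE\, r^{2n}=n!\,\lambda^n$. The resonance becomes non-linear at $\lambda\sim1$, that is, at $\tau\simeq\ln(4Kp)/2\mu$.

\section{Non-linear stage of the resonance}\label{sec:solution}

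\subsection{Self-similar solution of the resonant dynamics}\label{subsec:selfsim}

We first find the solution by formal averaging. The error is bounded in Appendix~\ref{app:error}.

Let $u=x-x_0+\tau$, $v=x-x_0-\tau$ and $T=g\tau$. In the continuum we write $\varphi=f_+(u,T)+f_-(v,T)+O(g)$. The drive is $2g\sin(u-v)$, and secular terms are absent if
\begin{align}
\partial_T\partial_uf_+&=-\big\langle\sin(u-v)\sin(f_++f_-)\big\rangle_v,\nonumber\\
\partial_T\partial_vf_-&=\big\langle\sin(u-v)\sin(f_++f_-)\big\rangle_u .
\label{eq:avg}
\end{align}
Here $\langle\cdot\rangle_u$ and $\langle\cdot\rangle_v$ are averages over a period. These equations couple all harmonics at the same order in $g$.

The growing solution \eqref{eq:lin} has $f_+=f_-=f$, where $f$ is an odd function of $\sin u$. For any such $f$, the averages $\langle e^{iu}\cos f\rangle_u$ and $\langle\cos u\sin f\rangle_u$ vanish. Both equations in \eqref{eq:avg} then reduce to
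\begin{equation}
\partial_T\partial_uf=A\cos u\,\cos f,\qquad A=\langle\sin u\,\sin f\rangle_u .
\label{eq:reduced}
\end{equation}

The key observation is that both coefficients on the right can be absorbed in the coordinates. With $X=\sin u$ and $\dd\sigma=A\,\dd T$, Eq.~\eqref{eq:reduced} becomes
\begin{equation}
\partial_\sigma\partial_Xf=\cos f .
\end{equation}
This is the sine-Gordon equation in light-cone form. The unstable trajectory has $f=0$ at $\sigma=0$, which is the distant past, and at $X=0$, by symmetry. These data are invariant under rescalings that preserve $\sigma X$. We are led to
\begin{equation}
f=F(\sigma\sin u),\qquad \big(sF'(s)\big)'=\cos F(s),
\label{eq:F}
\end{equation}
where $F$ is the solution that is regular at $s=0$ and has $F(0)=0$. Substitution confirms that Eq.~\eqref{eq:F} solves Eq.~\eqref{eq:reduced} exactly, provided that $\dd\sigma/\dd T=A(\sigma)$ with
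\begin{equation}
A(\sigma)=\int_0^{2\pi}\frac{\dd u}{2\pi}\,\sin u\,\sin F(\sigma\sin u).
\label{eq:A}
\end{equation}

The function $F$ is a Painlev\'e III transcendent up to a change of variables. In Appendix~\ref{app:F} we show that it is odd, that
\begin{equation}
F(s)=\sum_{n\ \mathrm{odd}}(-1)^{\frac{n-1}2}c_ns^n=s-\frac{s^3}{18}+\frac{7s^5}{1800}-\dots
\label{eq:series}
\end{equation}
near the origin with all $c_n>0$, and that
\begin{equation}
0<F(s)<\pi\ \ (s>0),\quad F(\infty)=\frac\pi2,\quad \int_0^\infty\! F'^2\,\dd s=2 .
\label{eq:Fprop}
\end{equation}
Consequently $A>0$ for all $\sigma>0$. At small $\sigma$ we have $A=\sigma/2-\sigma^3/12+\dots$, and $A\to2/\pi$ at large $\sigma$.

It is convenient to use the linear amplitude $r\propto e^{T/2}$ as a clock. Then $r\,\dd\sigma/\dd r=2A(\sigma)$, with $\sigma\simeq r$ at early times. Explicitly,
\begin{equation}
\ln r=\ln\sigma+\int_0^\sigma\Big[\frac1{2A(s)}-\frac1s\Big]\dd s .
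\label{eq:clock}
\end{equation}
This defines $\sigma(r)$ for all $r>0$, with $\sigma=r-r^3/12+\dots$ at small $r$ and $\sigma\sim(4/\pi)\ln r$ at large $r$. The self-similar configuration $z^\sss$ is
\begin{align}
\varphi^\sss&=F\big(\sigma(r)\sin u\big)+F\big(\sigma(r)\sin v\big),\nonumber\\
\Pi^\sss&=(\partial_u-\partial_v)\varphi^\sss .
\label{eq:ss}
\end{align}

\subsection{Quantum state through saturation}\label{subsec:main}

Our main result connects Eq.~\eqref{eq:ss} to the quantum chain. It has two parts.

(i) For every growing linear solution \eqref{eq:lin}, the lattice equation \eqref{eq:eom} has a solution $z_{r,x_0}(\tau)$ that differs from it by $O(r^3)$ as $\tau\to-\infty$. This solution obeys $\varphi(x+\pi)=-\varphi(x)$, and
\begin{equation}
\|z_{r,x_0}-z^\sss\|\le C\,(g\,r+\delta\,r^3),\qquad \delta=g+\frac{b^2}{g}.
\label{eq:bound}
\end{equation}
The constant $C$ is independent of $g$, $M$, $r$, $x_0$ and $\tau$.

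(ii) Fix $g$, $M$ and $p$. Let $K\to\infty$ and $\tau\to\infty$ in such a way that $\lambda(\tau)\to\lambda\in(0,\infty)$ and $\tau$ converges modulo $2\pi$. Then
\begin{equation}
\langle\psi(\tau)|\hat O|\psi(\tau)\rangle\longrightarrow\EE\,O\big(z_{r,x_0}(\tau)\big).
\label{eq:limit}
\end{equation}
Here $O$ is any polynomial in $\varphi_j$ and $\Pi_j$, in any operator ordering, or any bounded continuous function of the phases. The TWA average has the same limit.

Part (i) is proved in Appendix~\ref{app:error} and part (ii) in Appendix~\ref{app:quantum}. Since all moments of $r$ are finite, replacing $z_{r,x_0}$ by $z^\sss$ changes the energies and correlators below by $O(\delta)$ at fixed $\lambda$. Replacing lattice sums over $z^\sss$ by integrals costs a further $O(b^2)$, which is included in $O(\delta)$.

\section{Energy absorption and correlations}\label{sec:energy}

All formulas in this section refer to the limit $K\to\infty$ followed by $\delta\to0$. Their expansions at small and large $\lambda$ are taken afterwards.

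\subsection{Growth and saturation of the harmonics}

The profile \eqref{eq:ss} is a superposition of odd standing waves,
\begin{gather}
\varphi^\sss=2\sum_{n\ \mathrm{odd}}f_n\sin n(x-x_0)\,\cos n\tau,\nonumber\\
f_n=\frac2\pi\int_0^\pi F(\sigma\sin u)\sin nu\,\dd u .
\end{gather}
Let $E_n$ be the contribution of the mode $k=n$ to $\langle H_0\rangle$. With $e_n=n^2f_n^2$, we obtain for odd $n>0$
\begin{equation}
\frac{E_{\pm n}}{E_*}=\EE\,e_n=\int_0^\infty\dd\zeta\,e^{-\zeta}\,e_n\Big(\sigma\big(\sqrt{\lambda\zeta}\big)\Big).
\label{eq:En}
\end{equation}
Time and interaction strength enter the right-hand side only through $\lambda$.

At small amplitude, the lowest term of Eq.~\eqref{eq:series} that contains $\sin nu$ gives $f_n=2^{1-n}c_nr^n+O(r^{n+2})$. Therefore
\begin{equation}
\frac{E_n}{E_*}=n!\,\big(2^{1-n}n\,c_n\big)^2\lambda^n\,[1+O(\lambda)] .
\label{eq:early}
\end{equation}
No $c_n$ vanishes, so every odd harmonic grows exponentially, as $E_n\propto e^{2n\mu\tau}$. The leading terms for the first three are
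\begin{equation}
\frac{E_1}{E_*}\simeq\lambda,\qquad
\frac{E_3}{E_*}\simeq\frac{\lambda^3}{96},\qquad
\frac{E_5}{E_*}\simeq\frac{49\,\lambda^5}{276480}.
\end{equation}
In particular $E_3\simeq E_1^3/(96E_*^2)$, a relation that does not involve the driving amplitude. The higher power of $\lambda\ll1$ accounts for the delayed appearance of the third harmonic reported in Ref.~\cite{Lovas}.

At large amplitude, $f$ approaches the square wave $(\pi/2)\,\mathrm{sgn}(\sin u)$. By bounded convergence $f_n\to2/n$, and for each fixed odd $n$
\begin{equation}
E_n\to4E_*=2Kp\,\gamma\qquad(\lambda\to\infty).
\label{eq:plateau}
\end{equation}
All odd harmonics thus saturate at the same energy, independent of the driving amplitude. No bath of non-resonant modes is involved. The saturation follows from the periodicity of the potential.

The symmetry $\varphi(x+\pi)=-\varphi(x)$ in part (i) holds exactly. Hence $E_k/K\to0$ for every mode that is not an odd harmonic, even at finite $\delta$. The growth of the second harmonic seen at $K=40$ in Ref.~\cite{Lovas} is therefore of a different kind from that of the third, and it is subleading at large $K$. This is consistent with the few-mode equation for the second harmonic in that work, which has no source term and can only amplify existing fluctuations.

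\subsection{Total absorbed energy}

The total energy of a profile is $E_*e(\sigma)$, with $e=4\langle(\partial_uf)^2\rangle_u$. Using $\partial_\sigma\partial_uf=\cos u\cos f$ and integrating by parts, we find
\begin{equation}
\frac{\dd e}{\dd\sigma}=8\langle\cos u\,\partial_u\sin f\rangle_u=8A(\sigma).
\end{equation}
We combine this with $\dd\sigma/\dd\tau=gA$ and $gE_*=J_1\rho_0L/2$. The energy $E=E_*\EE\,e$ then increases according to
\begin{equation}
\frac1L\frac{\dd E}{\dd t}=2J_1\rho_0\gamma\;\EE A^2\;\xrightarrow{\ \lambda\to\infty\ }\;\frac{8}{\pi^2}J_1\rho_0\gamma .
\label{eq:rate}
\end{equation}
The rate is always positive, so the limiting solution has no plateau in the total energy. Exponential heating crosses over to linear heating, with a slope that contains neither $K$ nor $c$.

For comparison, any state obeys $|\dd\langle H\rangle/\dd t|\le2J_1\rho_0\gamma L|\cos\gamma t|$, whose time average is $4J_1\rho_0\gamma L/\pi$. The cascade absorbs energy at a fraction $2/\pi$ of this bound.

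To see where the energy goes, we substitute $s=\sigma\sin u$ and obtain
\begin{equation}
e=\frac{4\sigma}{\pi}\int_{-\sigma}^{\sigma}\sqrt{1-s^2/\sigma^2}\;F'(s)^2\,\dd s\sim\frac{16\sigma}{\pi}.
\end{equation}
The integral of $F'^2$ converges, so the energy is concentrated at $|s|=O(1)$. It resides in kinks of height $\pi$ and width $1/\sigma$, which travel at the sound velocity in both directions. Their steepening feeds ever higher harmonics and reconciles Eqs.~\eqref{eq:plateau} and \eqref{eq:rate}.

These kinks differ from the $\pi$-kinks of the rapidly driven chain~\cite{Kivshar}, whose width is set by a static effective potential. The focusing of energy is reminiscent of driven conformal field theories~\cite{Fan}. Here, however, the drive is homogeneous, and the positions of the kinks are chosen by the vacuum noise.

\subsection{Higher-order correlations}

Let $\Pi_{(n)}=\langle\Pi\,e^{-inx}\rangle_x$. The density mode used in Ref.~\cite{Lovas} is $n_k=\sqrt{N_s}\,\Pi_{(k)}/h$. On the profile \eqref{eq:ss}, for odd $n>0$,
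\begin{equation}
\Pi_{(n)}=i\,nf_n\sin(n\tau)\,e^{-inx_0}.
\end{equation}
Every equal-time density correlator thus reduces to a single integral over $r$. For the two connected correlators studied in that work, and odd $m,n>0$, we find
\begin{multline}
\langle\Pi_{(m)}\Pi_{(-m)}\Pi_{(n)}\Pi_{(-n)}\rangle_c=\sin^2m\tau\,\sin^2n\tau\\
\times\big[\EE(e_me_n)-(1+\delta_{mn})\,\EE e_m\,\EE e_n\big],
\label{eq:C1}
\end{multline}
and
\begin{equation}
\langle\Pi_{(1)}^3\Pi_{(-3)}\rangle_c=-3\,\EE(f_1^3f_3)\,\sin^3\tau\,\sin3\tau .
\label{eq:C2}
\end{equation}

The two correlators have different origins. For $m\ne n$, Eq.~\eqref{eq:C1} arises because all harmonics share the random amplitude $r$. The bracket starts as $\lambda^4/32$ for $(m,n)=(1,3)$, and it vanishes again after saturation. For $m=n$ it tends to $-16$.

Equation~\eqref{eq:C2} instead measures the locking of the harmonics to the common position $x_0$, and it survives saturation. The factor $3\,\EE(f_1^3f_3)$ starts as $\lambda^3/4$ and tends to $16$. The connected fourth-order correlators are then comparable to products of second-order ones, so no Gaussian ansatz can describe this state.

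\section{Outlook and implications for experiments}\label{sec:outlook}

We have shown that the non-linear stage of the parametric resonance is governed by one Painlev\'e function and two random numbers. This determines the growth, saturation and correlations of all odd harmonics, and it justifies TWA through saturation at large $K$.

The interference contrast $\langle\cos\varphi\rangle$ offers a simple signature. At $\gamma t=\pi$ modulo $2\pi$, the two terms in Eq.~\eqref{eq:ss} cancel for every $\sigma$. The contrast therefore revives fully once per driving period, however much energy has been absorbed. At large $\lambda$ we have $\cos\varphi^\sss\to-\mathrm{sgn}(\sin u\,\sin v)$, and the spatial average gives
\begin{equation}
\langle\cos\varphi\rangle\to\frac{2|\gamma t|}{\pi}-1,
\end{equation}
with $\gamma t$ reduced to $[-\pi,\pi]$. This triangular wave takes negative values, which is impossible for a Gaussian state centered at $\varphi=0$. The required sign change of the tunnel coupling could be produced by the phase imprinting proposed in Ref.~\cite{Lovas}.

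Our results have definite limits. We give no rate of convergence in $K$ and have made no numerical comparison, so corrections at $K=40$ may be sizeable. The even harmonics are among these corrections, and we have not computed their size. The bound \eqref{eq:bound} is useful for $\lambda\ll\delta^{-2/3}$. It establishes the approach to linear heating only over a time of order $g^{-1}\ln(1/\delta)$ after saturation, and dispersion or secondary instabilities may end the cascade later. Extensions to a static tunnel coupling, to a delocalized zero mode, and to an infinite system at fixed $K$ remain open.

\appendix

\section{Properties of the Painlev\'e profile}\label{app:F}

Equation~\eqref{eq:F} with regularity at the origin is equivalent to
\begin{equation}
F'(s)=\int_0^1\cos F(\vartheta s)\,\dd\vartheta,\qquad F(0)=0 .
\label{eq:int}
\end{equation}
Picard iteration gives a unique solution on the real line, analytic near $s=0$. It is odd by uniqueness. Differentiating Eq.~\eqref{eq:int} shows by induction that every derivative of $F$ is bounded.

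The function $\tilde F(s)=-iF(is)=\sum c_ns^n$ obeys $(s\tilde F')'=\cosh\tilde F$. Thus $n^2c_n$ is the coefficient of $s^{n-1}$ in $\cosh\tilde F$. This recursion gives $c_n>0$ for all odd $n$, starting with $c_1=1$, $9c_3=1/2$ and $25c_5=c_3+1/24$.

For the behavior at large $s$, we set $w(\varrho)=\pi/2-F(\varrho^2/4)$. Then
\begin{equation}
w''+\frac{w'}{\varrho}+\sin w=0,\qquad w(0)=\frac\pi2,\quad w'(0)=0 .
\label{eq:radial}
\end{equation}
This is the radial sine-Gordon form of Painlev\'e III~\cite{Its}. The quantity $\mathcal E=w'^2/2+1-\cos w$ starts at $1$ and obeys $\mathcal E'=-w'^2/\varrho$. Hence $\mathcal E<1$ for $\varrho>0$, so that $|w|<\pi/2$ and $0<F<\pi$. Moreover, $w'$ is bounded and $\int_1^\infty w'^2\,\dd\varrho/\varrho<\infty$.

Equation~\eqref{eq:radial} also gives
\begin{equation*}
\frac{w\sin w}{\varrho}=\frac{w'^2}{\varrho}-\frac{(ww')'}{\varrho}-\frac{ww'}{\varrho^2}.
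\end{equation*}
Each term on the right has a convergent integral over $[1,\infty)$, the second after an integration by parts. Since $w\sin w\ge1-\cos w$ for $|w|\le\pi/2$, we get $\int_1^\infty\mathcal E\,\dd\varrho/\varrho<\infty$. As $\mathcal E$ is decreasing, it must tend to zero. Therefore $F\to\pi/2$ and $sF'^2=w'^2\to0$.

Finally, multiplying Eq.~\eqref{eq:F} by $2F'$ and integrating yields
\begin{equation*}
\int_0^sF'^2\,\dd s'=2\sin F(s)-sF'(s)^2\to2 .
\end{equation*}
This completes the proof of Eq.~\eqref{eq:Fprop}.

\section{Error bound for the unstable trajectories}\label{app:error}

Here we prove part (i). We construct an approximate solution whose residual is cubic in $r$, and then integrate the error from $\tau=-\infty$. All constants in this appendix are independent of $g$, $M$, $r$, $x_0$ and $\tau$.

\subsection{Approximate solution}

We let $r=|\xi|e^{\mu\tau}$, with the exact exponent $\mu$. On functions of $(u,v,r)$ we have
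\begin{equation}
\partial_\tau^2-\partial_x^2=-4\partial_u\partial_v+2\mu\,r\partial_r(\partial_u-\partial_v)+\mu^2(r\partial_r)^2 .
\label{eq:box}
\end{equation}
With $f(u)=F(\sigma(r)\sin u)$, we define
\begin{align*}
\varphi^{(1)}&=r(\sin u+\sin v),\qquad \Phi=\varphi^\sss-\varphi^{(1)},\\
R(u)&=2A\cos u\cos f(u)-r\cos u,\\
\Gamma&=2\sin(u-v)\big(\sin\varphi^\sss-\varphi^{(1)}\big)+R(u)-R(v).
\end{align*}
Equations~\eqref{eq:F} and \eqref{eq:clock} imply $r\partial_r\partial_u\Phi=R(u)$ and $r\partial_r\partial_v\Phi=R(v)$.

The functions $\Phi$, $R$ and $\Gamma$ are $O(r^3)$ for all $r>0$, and so is any fixed number of their derivatives $\partial_u$, $\partial_v$ and $r\partial_r$. For $r\le1$, this holds because they are smooth and odd in $r$, with no linear term. For $r\ge1$, it holds because the derivatives of $F$ and $A$ are bounded and $\sigma\le C(1+\ln r)$.

The symmetries used in Sec.~\ref{subsec:selfsim} give $\langle R\rangle=0$ and
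\begin{align*}
\big\langle2\sin(u-v)(\sin\varphi^\sss-\varphi^{(1)})\big\rangle_v&=-R(u),\\
\big\langle2\sin(u-v)(\sin\varphi^\sss-\varphi^{(1)})\big\rangle_u&=R(v).
\end{align*}
Hence $\langle\Gamma\rangle_u=\langle\Gamma\rangle_v=0$, and the Fourier coefficients $\Gamma_{mn}$ vanish whenever $mn=0$. The function
\begin{equation*}
\chi=-\sum_{mn\neq0}\frac{\Gamma_{mn}}{4mn}\,e^{i(mu+nv)}
\end{equation*}
therefore solves $4\partial_u\partial_v\chi=\Gamma$. It obeys the same $O(r^3)$ bounds. Our approximate solution is
\begin{equation}
\varphi^\app=\varphi^L+\Phi+g\chi ,
\end{equation}
and we write $z^\app=(\varphi^\app,\partial_\tau\varphi^\app)$. Every term changes sign under $x\to x+\pi$.

We insert $\varphi^\app$ in the left-hand side of Eq.~\eqref{eq:eom} and call the result $\mathcal R$. Since $\varphi^L$ solves the linearized lattice equation exactly,
\begin{equation*}
\mathcal R=(\partial_\tau^2-\Delta)(\Phi+g\chi)+2g\sin2\tau\,(\sin\varphi^\app-\varphi^L).
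\end{equation*}
Replacing $\Delta$ by $\partial_x^2$ costs $O(b^2r^3)$. By Eq.~\eqref{eq:box} and $2\mu=g+O(g^2)$, the first term is then $g[R(u)-R(v)-\Gamma]+O(g^2r^3)$.

In the second term, we use $\varphi^L-\varphi^{(1)}=O(gr)$ and $|1-\cos s|\le s^2/2$ to obtain
\begin{equation*}
\sin\varphi^\app-\varphi^L=\sin\varphi^\sss-\varphi^{(1)}+O(gr^3).
\end{equation*}
The terms of order $g$ cancel by the definition of $\Gamma$, leaving
\begin{equation}
|\mathcal R|\le C(g^2+b^2)\,r^3 .
\label{eq:residual}
\end{equation}

\subsection{Energy estimate}

The sector $\varphi(x+\pi)=-\varphi(x)$ is invariant under Eq.~\eqref{eq:eom}. It contains only odd harmonics, for which $\omega_k\ge1$. In this sector $\langle\varphi^2\rangle_x\le-\langle\varphi\Delta\varphi\rangle_x$, and hence $2\langle|\Pi\varphi|\rangle_x\le\|z\|^2$.

Let $z$ be an exact solution in this sector, and let $d=z-z^\app$. Since the sine has Lipschitz constant one,
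\begin{equation}
\frac12\frac{\dd}{\dd\tau}\|d\|^2\le g\|d\|^2+\|d\|\max_x|\mathcal R| .
\end{equation}
Let $z^{\tau_0}$ be the exact solution that equals $z^\app$ at time $\tau_0$. Integrating with Eq.~\eqref{eq:residual}, we find for $\tau\ge\tau_0$
\begin{equation}
\|z^{\tau_0}-z^\app\|\le\frac{C(g^2+b^2)}{3\mu-g}\,r^3\le C'\delta\,r^3 .
\label{eq:gronwall}
\end{equation}

By the same energy estimate, two exact solutions separate at most as $e^{g\tau}$. For $\tau_0'<\tau_0$, the distance between $z^{\tau_0'}$ and $z^{\tau_0}$ at time $\tau$ is thus at most $C'\delta\,r(\tau_0)^3e^{g(\tau-\tau_0)}$. It tends to zero as $\tau_0\to-\infty$, because $3\mu>g$.

The limit is an exact solution $z_{r,x_0}$. It obeys Eq.~\eqref{eq:gronwall} at all times, and so differs from the linear solution by $O(r^3)$. Finally, $\|z^\app-z^\sss\|\le Cg(r+r^3)$, which proves Eq.~\eqref{eq:bound}.

\section{Semi-classical limit through the saturation time}\label{app:quantum}

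Here we prove part (ii). Constants may now depend on $g$, $M$, $p$ and the shape of the initial zero-mode packet, but not on $h\le1$ or on time. We write $|z|$ for the Euclidean norm. The classical propagator $U_0$ at $g=0$ obeys $|U_0(\tau)|\le C(1+|\tau|)$. The linearized propagator obeys $|U(\tau,\tau')|\le Ce^{\mu(\tau-\tau')}$ for $\tau\ge\tau'$.

\subsection{Approximate Liouville equation}

We start with a rough bound on moments. Let $\hat O_m$ be a product of $m$ components of $U_0(-\tau)\hat z$. These components are conserved by the undriven evolution. Denoting the cosine term of $\mathcal H$ by $V$, we therefore have
\begin{equation*}
\frac{\dd}{\dd\tau}\|\hat O_m\psi\|\le h^{-1}\|[\hat O_m,V]\psi\| ,
\end{equation*}
in the Hilbert space norm. The commutator is a sum of products $\hat O_{m-j}$ with $j\geq1$, multiplied on the left by functions of $\varphi$ bounded by $Ch^j(1+\tau)^j$. Induction gives $\|\hat O_m\psi\|\le C(1+\tau)^{2m}$. Thus all moments of $\hat z$ grow at most polynomially in time.

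The Wigner function $W$ obeys the exact equation
\begin{multline*}
\frac{\dd}{\dd\tau}\int GW=\int W\Big[\partial_\tau G+\Pi\cdot\partial_\varphi G+\Delta\varphi\cdot\partial_\Pi G\\
-2g\sin2\tau\sum_j\sin\varphi_j\,D_jG\Big],
\end{multline*}
where $D_j$ is the symmetric difference quotient in $\Pi_j$ with step $h$. The Husimi function $P_\tau$ is the convolution of $W$ with a Gaussian of variance $h/2$. It is a probability density.

Consider a smooth $G$ that is bounded, along with each of its $z$-derivatives, by a constant times a fixed power of $(1+|z|)(1+\tau_f)$ for $\tau\le\tau_f$. By Taylor's formula, the convolution changes such a function by $h$ times a function of the same class. So does the replacement of $D_j$ by $\partial/\partial\Pi_j$.

To bound these remainders we use the Calder\'on--Vaillancourt theorem: the Weyl operator of a function with bounded derivatives is bounded, uniformly in $h\le1$. Combined with the Weyl product formula, it bounds the expectation of a symbol of polynomial growth by finitely many moments of $\hat z$ (Ref.~\cite{Zworski}, Chap.~4). With the rough moment bound, we obtain for $\tau\le\tau_f$
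\begin{equation}
\frac{\dd}{\dd\tau}\int GP_\tau=\int\dot G\,P_\tau+O\big(h(1+\tau_f)^{m'}\big).
\label{eq:liouville}
\end{equation}
Here $\dot G$ is the derivative along the classical flow, and $m'$ depends on $G$.

\subsection{Moment bounds with the exact growth rate}

The largest Floquet exponent $\mu$ is semisimple. Floquet's theorem therefore provides a positive definite quadratic form $Q(z,\tau)$, periodic in $\tau$, with $\dot Q\le2\mu Q$ under the linearized flow. The non-linear force is bounded by $C|z|^3$, so under the full flow $\dot Q\le2\mu Q(1+BQ)$ for some $B>0$.

The bounded function $q=Q/(1+BQ)$ then obeys $\dot q\le2\mu q$ everywhere. Initially $\int qP_0\le Ch$, and Eq.~\eqref{eq:liouville} gives
\begin{equation}
\int qP_\tau\le Che^{2\mu\tau}.
\label{eq:q}
\end{equation}

Next we fix $\tau_f$ and set $\tilde z=U_0(\tau_f-\tau)z$. Classically, $|\dot{\tilde z}|\le C(1+\tau_f-\tau)|\sin\varphi|$. Also $|\sin\varphi|^{2m}\le Cq$ for every $m\ge1$. For $Y=\int|\tilde z|^{2m}P_\tau$, H\"older's inequality and Eqs.~\eqref{eq:liouville} and \eqref{eq:q} yield
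\begin{equation*}
Y(\tau)\le\epsilon+C\!\int_0^\tau\!(1+\tau_f-\tau')\,(he^{2\mu\tau'})^{\frac1{2m}}\,Y^{1-\frac1{2m}}\dd\tau' .
\end{equation*}
The term $\epsilon=Ch(1+\tau_f)^{m''}$ collects the initial value and the quantum corrections. Integrating this inequality gives $Y(\tau_f)^{1/2m}\le\epsilon^{1/2m}+C(he^{2\mu\tau_f})^{1/2m}$. Thus, at all times,
\begin{equation}
\int|z|^{2m}P_\tau\le C_m\,he^{2\mu\tau}.
\label{eq:moments}
\end{equation}

\subsection{Distribution of the seed}

The amplitudes in Eq.~\eqref{eq:lin} are linear functions $\xi=e^{-\mu\tau}\ell(\tau)z$, with $\ell$ a $2\pi$-periodic matrix. They are conserved by the quadratic part of $\mathcal H$. For bounded $\eta\in\mathbb R^2$, consider the operator
\begin{equation*}
\hat\Omega=e^{i\eta\cdot\hat\xi/\sqrt h}=e^{i\mathbf k\cdot\hat z},\qquad|\mathbf k|\le Ch^{-1/2}e^{-\mu\tau}.
\end{equation*}
Its expectation value changes only through the anharmonic part $V_4$ of the potential, which obeys $|\nabla V_4|\le C|\varphi|^2$.

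The operator $\hat\Omega$ translates $\varphi$ by at most $h|\mathbf k|$. Hence $[V_4,\hat\Omega]=D(\hat\varphi)\hat\Omega$, with $|D|\le Ch|\mathbf k|(|\varphi|^2+h^2|\mathbf k|^2)$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:moments} give
\begin{equation*}
\Big|\frac{\dd\langle\hat\Omega\rangle}{\dd\tau}\Big|\le C|\mathbf k|\big(\langle|\hat\varphi|^2\rangle+h^2|\mathbf k|^2\big)\le C\sqrt h\,e^{\mu\tau}.
\end{equation*}
Therefore
\begin{equation}
\big|\langle\hat\Omega\rangle(\tau)-\langle\hat\Omega\rangle(0)\big|\le C\sqrt h\,e^{\mu\tau}.
\label{eq:seed}
\end{equation}
The initial value is the Gaussian characteristic function found in Sec.~\ref{subsec:linear}.

\subsection{Identification of the limit}

We write $\tau=\tau_*+\theta$, where $\tau_*\in2\pi\mathbb Z$ and $\lambda(\tau_*)\to\lambda_*\in(0,\infty)$. By Eq.~\eqref{eq:moments}, every subsequence of $P_{\tau_*}$ has a further subsequence that converges, with all moments, to a probability measure $\nu$. We show that $\nu$ is unique.

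Let $z(\theta)$ be the classical trajectory whose value at $\theta=0$ is distributed according to $\nu$. We apply Eq.~\eqref{eq:liouville} to compactly supported functions transported by the classical flow over a finite time. The error vanishes because $\tau_*=O(|\ln h|)$. Hence $P_{\tau_*+\theta}$ converges to the distribution of $z(\theta)$, for $\theta$ of either sign.

By Eq.~\eqref{eq:moments}, the mean of $|z(\theta)|^2$ is at most $Ce^{2\mu\theta}$. The sum of $e^{-3\mu\theta/2}|z(\theta)|^2$ over $\theta=0,-2\pi,-4\pi,\dots$ thus has a finite mean. The flow is Lipschitz and fixes the origin, so with probability one
\begin{equation}
|z(\theta)|=O(e^{3\mu\theta/4}),\qquad\theta\to-\infty .
\label{eq:decay}
\end{equation}

Along such a trajectory the non-linear force $\mathcal N$ is $O(e^{9\mu\theta/4})$. We may therefore write
\begin{equation*}
z(\theta)=z^L(\theta)+\int_{-\infty}^\theta U(\theta,\theta')\,\mathcal N(z(\theta'),\theta')\,\dd\theta',
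\end{equation*}
where $z^L$ is a linear solution that also obeys Eq.~\eqref{eq:decay}. All other Floquet exponents are below $\mu/2$. Hence $z^L$ has the form \eqref{eq:lin}, with amplitude $\xi=\lim_{\theta\to-\infty}e^{-\mu\theta}\ell(\theta)z(\theta)$.

This amplitude determines the trajectory. Indeed, the difference $d$ of two such trajectories with the same $\xi$ obeys
\begin{equation*}
|d(\theta)|\le C\int_{-\infty}^\theta e^{\mu(\theta-\theta')}e^{3\mu\theta'/2}|d(\theta')|\,\dd\theta' .
\end{equation*}
The finite quantity $S=\sup_{\theta\le\theta_0}e^{-3\mu\theta/4}|d(\theta)|$ then satisfies $S\le Ce^{3\mu\theta_0/2}S$, and so vanishes for sufficiently negative $\theta_0$. The trajectory is therefore the one constructed in Appendix~\ref{app:error}.

It remains to find the distribution of $\xi$. We use Eq.~\eqref{eq:seed} at time $\tau_*+\theta$, with $\eta$ replaced by $\sqrt h\,e^{\mu\tau_*}\eta$, which is bounded. The Husimi smoothing is negligible in the limit. The characteristic function of $e^{-\mu\theta}\ell(\theta)z(\theta)$ thus equals $e^{-\lambda_*|\eta|^2/4}+O(e^{\mu\theta})$. Letting $\theta\to-\infty$ shows that $\xi$ is an isotropic Gaussian with $\EE|\xi|^2=\lambda_*$.

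This determines $\nu$. Changes of operator ordering produce $O(h)$ corrections by Eq.~\eqref{eq:moments}, so Eq.~\eqref{eq:limit} follows.

For TWA, we replace $P_\tau$ by the classically transported initial Wigner function. Equation~\eqref{eq:liouville} then holds without a remainder, and Eq.~\eqref{eq:seed} follows from $|\dot\xi|\le Ce^{-\mu\tau}|\varphi|^2$. The other steps are unchanged, so the limit is the same.

\end{document}
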